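\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\intr}{int}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Computation of Pythagoras Numbers for Ternary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Pythagoras number of real ternary forms of degree $2d$ is $d+1$ for every $d\geq 2$. This was shown by Blekherman, Dunbar, and Sinn for $2d=8,10,12$, and recently in all degrees by Zhu, Cui, Wei, Zou, and Nie. Our proof tests a second-order optimality condition on a single vector, which comes from an eigenvector of an isometry of an indefinite Hermitian form.
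\end{abstract}

\maketitle

\section{Introduction}

Once a real form is known to be a sum of squares, one can ask how many squares are needed. The least possible number is the \emph{length} of the form, and the largest length that occurs among sums of squares of degree $2d$ in $n$ variables is the \emph{Pythagoras number} $\py(n,2d)$. Equivalently, $\py(n,2d)$ is the smallest bound that can be imposed on the rank of positive semidefinite Gram matrices without losing any sum of squares.

For ternary forms, the subject begins with Hilbert's theorem $\py(3,4)=3$ \cite{Hil88}. Scheiderer \cite{Sch17} complemented Leep's bound $\py(3,2d)\leq d+2$ with the bound $\py(3,2d)\geq d+1$. He also proved $\py(3,6)=4$ and conjectured that $d+1$ is the correct value for all $d\geq2$. Blekherman, Dunbar, and Sinn \cite{BDS24} confirmed this for $2d=8,10,12$, and Zhu, Cui, Wei, Zou, and Nie \cite{ZCW26} have recently proved the full conjecture. Our contribution is a simpler proof of these results.

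\begin{theorem}\label{thm:main}
For every $d\geq 2$, we have $\py(3,2d)=d+1$. In particular, $\py(3,8)=5$, $\py(3,10)=6$, and $\py(3,12)=7$.
\end{theorem}

Like \cite{BDS24} and \cite{ZCW26}, we study the Gorenstein ideal attached to a hypothetical boundary point of the set of sums of $d+1$ squares. In \cite{BDS24}, Diesel's classification and a computer enumeration leave eleven types of ideals, which are then excluded one by one. The proof in \cite{ZCW26} is uniform in $d$. It bounds the index of a quadratic form on the orthogonal complement of a space of syzygies. To do so, it lifts every vector of that complement to a deformation of the ideal, counts generators over a polynomial ring in two variables by a Tor computation, and proves an index inequality through a graded Fej\'er--Riesz factorization of matrices of binary forms.

We replace these three steps by one differentiation and one eigenvector argument. Apart from calculus and linear algebra, we use only Witt's extension theorem and the basic dimension theory of semialgebraic sets. No earlier result on Pythagoras numbers is assumed.

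\subsection{Outline of the paper}
Consider the map
\[
\Phi:\bbR[x,y,z]_d^{\,d+1}\to\bbR[x,y,z]_{2d},\qquad \Phi(h_0,\ldots,h_d)=h_0^2+\cdots+h_d^2,
\]
and suppose that it misses some sum of squares. In Section \ref{sec:boundary}, we find a smooth piece $\{\rho=0\}$ of the boundary of $\im\Phi$, with $\rho\geq0$ on $\im\Phi$. At a suitable point $p=\Phi(h)$ of this piece, the differential $L$ of $\rho$ defines a Gorenstein ideal $J\subseteq\bbC[x,y,z]$ containing the $h_j$.

The function $\rho\circ\Phi$ has a local minimum at $h$. Its Hessian is the sum of a term given by $L$ and a term given by the curvature of the boundary. We show in Section \ref{sec:minimize} that the curvature term vanishes on a tuple $(a_0,\ldots,a_d)$ whenever $\sum a_jh_j$ is the product of an element of $J_{d-1}$ and an element of $J_{d+1}$.

In Section \ref{sec:gorenstein}, we find a linear form $\ell$ and a form $u\notin J$ of degree $d$ such that
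\[
\ell u\in J_{d+1},\qquad L(u\bar u)\leq 0,\qquad \dim J_d/\ell J_{d-1}\leq d.
\]
As there are $d+1$ forms $h_j$, some nontrivial combination $\sum c_jh_j$ lies in $\ell J_{d-1}$. The tuple $(c_0u,\ldots,c_du)$ then contradicts the semidefiniteness of the Hessian. Section \ref{sec:proof} carries this out and exhibits a form of length $d+1$.

\subsection{Notation and Conventions}
Throughout, $d\geq2$, $S=\bbR[x,y,z]$, and $R=\bbC[x,y,z]$. Subscripts denote graded pieces, and $\bar f$ is obtained from $f$ by conjugating coefficients. We write $\Sigma\subseteq S_{2d}$ for the convex cone of sums of squares and put $N=\dim S_{2d}$. For tuples of forms, $a\cdot b=\sum_{j=0}^d a_jb_j$. Linear and bilinear forms on $S_{2d}$ are extended to $R_{2d}$ by complex linearity in each argument. Base points and singular points are taken in $\bbP^2(\bbC)$.

The \emph{Gorenstein ideal} $J\subseteq R$ of a nonzero real functional $L\in S_{2d}^*$ is given by
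\[
J_e=\{f\in R_e \mid L(fg)=0\text{ for all }g\in R_{2d-e}\}\quad\text{for }e\leq 2d,
\]
and $J_e=R_e$ for $e>2d$. We set $A=R/J$. By construction, $(f,g)\mapsto L(fg)$ is a perfect pairing of $A_e$ with $A_{2d-e}$. Since $L$ is real, $J$ is stable under conjugation, and
\[
[f,g]=L(f\bar g)
\]
is a nondegenerate Hermitian form on $A_d$.

We use the following standard facts about a nonempty semialgebraic set $X$ \cite[Sections 2.8 and 2.9]{BCR98}. The image of $X$ under a semialgebraic map has dimension at most $\dim X$. The set $\overline X\setminus X$ has smaller dimension than $X$. Near each of its points outside a semialgebraic subset of smaller dimension, $X$ is a smooth submanifold of dimension $\dim X$.

\section{From the Pythagoras Number to a Hypersurface}\label{sec:boundary}

In this section, we show that if $\im\Phi\neq\Sigma$, then $\im\Phi$ is bounded somewhere inside $\Sigma$ by a smooth hypersurface of nonsingular forms. The method is Hilbert's \cite{Hil88}, as adapted in \cite[Section 4]{Sch17} and \cite[Section 2]{BDS24}.

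\begin{lemma}\label{lem:interior}
The semialgebraic set $\im\Phi$ is closed and has nonempty interior.
\end{lemma}

\begin{proof}
The map $\Phi$ is homogeneous and vanishes only at the origin, so it is proper and has closed image. Its differential at $h$ is $a\mapsto 2\,a\cdot h$. Let $h$ consist of $z^d$ and all monomials of degree $d$ in $x,y$ except $xy^{d-1}$. A monomial of degree $2d$ is divisible by $z^d$ or by a monomial of degree $d+1$ in $x,y$. The latter is a pure power or has two distinct monomial divisors of degree $d$, so it is divisible by some $h_j$. Hence the differential at $h$ is surjective.
\end{proof}

\begin{proposition}\label{prop:wall}
Suppose that $\im\Phi\neq\Sigma$. Then there are an open set $V\subseteq\intr\Sigma$ of nonsingular forms and a smooth function $\rho:V\to\bbR$ without critical points such that
\[
\emptyset\neq\rho^{-1}(0)\subseteq\im\Phi\qquad\text{and}\qquad\rho\geq0\text{ on }V\cap\im\Phi.
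\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:interior} and convexity, $\intr\Sigma$ is dense in $\Sigma$. So $\Omega=\intr\Sigma\setminus\im\Phi$ is a nonempty open semialgebraic set. Its relative boundary $Z=(\overline\Omega\setminus\Omega)\cap\intr\Sigma$ lies in $\im\Phi$ and has dimension at most $N-1$. Fix an interior point of $\im\Phi$. Every segment from this point to $\Omega$ meets $Z$, so the radial projection of $Z$ from this point contains a nonempty open subset of a sphere. Thus $\dim Z=N-1$.

A form in $\intr\Sigma$ has no real zeros. If it is singular, it is therefore singular at two distinct conjugate points. Singularity at two given points imposes six independent linear conditions: for the points $(1:0:0)$ and $(0:1:0)$, it is the vanishing of six different coefficients, since $2d\geq4$. For a conjugate pair, the resulting subspace is stable under conjugation, so its real points form a space of dimension $N-6$. The pair depends on four real parameters. Hence the set of singular forms in $\intr\Sigma$, and also its closure, has dimension at most $N-2$.

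We can thus choose a point of $Z$, outside this closure, near which $Z$ is a smooth hypersurface. Take a small coordinate ball $V\subseteq\intr\Sigma$ around it in which $Z$ is the zero set of a coordinate $\rho$. Each of the halves $\{\rho>0\}$ and $\{\rho<0\}$ is connected and avoids $Z$, so it lies in $\Omega$ or is disjoint from $\Omega$. At least one lies in $\Omega$ because $Z\subseteq\overline\Omega$. Choose the sign of $\rho$ so that $\{\rho<0\}\subseteq\Omega$.
\end{proof}

\section{Minimizing a Defining Function}\label{sec:minimize}

In this section, we write out the optimality conditions for $\rho\circ\Phi$. For syzygies, that is, for $a\cdot h=0$, the next statement corresponds to \cite[Proposition 3.3]{BDS24}; see also \cite{LYP23,BSVZ24}. The point for us is that $a\cdot h$ need not vanish. To show this, we differentiate a family of kernels of constant rank, as in the computation of tangent spaces to catalecticant varieties \cite{IK99} and in \cite[Section 2.6]{ZCW26}.

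\begin{proposition}\label{prop:optimality}
Suppose that $\im\Phi\neq\Sigma$. Then there are $h\in S_d^{d+1}$ and a nonzero $L\in S_{2d}^*$, with Gorenstein ideal $J$, such that the following hold.
\begin{enumerate}
\item The space $J_d$ contains $h_0,\ldots,h_d$ and is base point free.
\item The Hermitian form $[\,\cdot\,,\cdot\,]$ on $A_d$ is not positive definite.
\item Let $a\in R_d^{d+1}$ satisfy $a\cdot h=fg$ with $f\in J_{d-1}$ and $g\in J_{d+1}$. If $L(a\cdot\bar a)\leq0$, then $a_0,\ldots,a_d\in J_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\rho$ from Proposition \ref{prop:wall} and let $M=\rho^{-1}(0)$. For $q\in M$, let $L_q\in S_{2d}^*$ be the differential of $\rho$ at $q$, and let $J(q)$ be its Gorenstein ideal. Then $J(q)_{d-1}$ is the kernel of a matrix depending smoothly on $q$. Choose $p\in M$ at which this matrix has the largest rank. The rank is then constant on $M$ near $p$, so the spaces $J(q)_{d-1}$ form a smooth vector bundle there. Put $L=L_p$ and $J=J(p)$, let $H$ be the Hessian of $\rho$ at $p$, and write $p=\Phi(h)$.

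For $a\in S_d^{d+1}$ and small real $t$, Taylor expansion gives
\begin{equation}\label{eq:taylor}
0\leq\rho(\Phi(h+ta))=2t\,L(a\cdot h)+t^2\bigl(L(a\cdot a)+2H(a\cdot h,\,a\cdot h)\bigr)+O(t^3).
\end{equation}
The linear term vanishes for all $a$, which means that each $h_j$ lies in $J_d$. A common zero of the $h_j$ would be a singular point of $p$, so (1) holds. Moreover, $L(p)=L(h\cdot h)=0$. Since $p\in\intr\Sigma$ and $L\neq0$, the functional $L$ is negative somewhere on $\Sigma$, and hence on the square of a real form. This proves (2).

For (3), we first show that
\begin{equation}\label{eq:flat}
H(fg,\tau)=0\qquad\text{for all }\tau\in R_{2d}\text{ with }L(\tau)=0.
\end{equation}
By linearity we may assume that $\tau$ is real, so that $\tau=q'(0)$ for a smooth curve $q(t)$ in $M$ with $q(0)=p$. Extend $f$ to a smooth family $f(t)\in J(q(t))_{d-1}$. Differentiating the identity $L_{q(t)}(f(t)g)=0$ at $t=0$ gives $H(fg,\tau)+L(f'(0)g)=0$. The second summand vanishes because $g\in J_{d+1}$, which proves \eqref{eq:flat}.

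The coefficient of $t^2$ in \eqref{eq:taylor} is a positive semidefinite quadratic form in $a$. Its Hermitian extension
\[
Q(a,b)=L(a\cdot\bar b)+2H(a\cdot h,\,\bar b\cdot h),\qquad a,b\in R_d^{d+1},
\]
is therefore positive semidefinite as well. Now let $a$ be as in (3). For every $b$ we have $L(\bar b\cdot h)=0$ by (1), so \eqref{eq:flat} yields $Q(a,b)=L(a\cdot\bar b)$. If $L(a\cdot\bar a)\leq0$, then $Q(a,a)=0$, and the Cauchy--Schwarz inequality gives $L(a\cdot\bar b)=Q(a,b)=0$ for all $b$. This says that each $a_j$ lies in $J_d$.
\end{proof}

\section{Linear Forms in Gorenstein Algebras}\label{sec:gorenstein}

In this section, $L\in S_{2d}^*$ is any nonzero functional, $J$ is its Gorenstein ideal, and $A=R/J$. We prove two lemmas about multiplication by linear forms in the middle degree of $A$. We begin by recalling Witt's theorem.

\begin{theorem}[{Witt; see \cite[Chapter 7]{Tay92}}]\label{thm:witt}
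Let $E$ be a finite-dimensional complex vector space with a nondegenerate Hermitian form. Every injective linear map from a subspace of $E$ to $E$ that preserves the form extends to an isometry of $E$.
\end{theorem}

The first lemma is the key step. Its proof borrows two classical ideas from operator theory: the Cayley transform, and the finite-dimensional case of Pontryagin's theorem on nonpositive invariant subspaces \cite{Pon44}.

\begin{lemma}\label{lem:eigenvector}
If $[\,\cdot\,,\cdot\,]$ is not positive definite on $A_d$, then there are nonzero elements $\ell\in R_1$ and $u\in A_d$ with $\ell u=0$ and $[u,u]\leq0$.
\end{lemma}

\begin{proof}
Put $w=x+iy$. For all $f,g\in A_{d-1}$,
\begin{equation}\label{eq:isometry}
[wf,wg]=L(w\bar wf\bar g)=[\bar wf,\bar wg].
\end{equation}
Suppose that for some $g$, exactly one of $wg$ and $\bar wg$ is zero, and let $u$ be the other. Then $u$ is annihilated by $w$ or by $\bar w$, and $[u,u]=0$ by \eqref{eq:isometry}, so we are done. Otherwise, $wg\mapsto\bar wg$ is a well-defined injective linear map $wA_{d-1}\to A_d$. By \eqref{eq:isometry} and Theorem \ref{thm:witt}, it extends to an isometry $U$ of $A_d$.

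Let $E\subseteq A_d$ be minimal among the $U$-invariant subspaces on which the form is not positive definite. Choose an eigenvector $u\in E$, say $Uu=\lambda u$. If $[u,u]>0$, then $E$ is the orthogonal direct sum of $\bbC u$ and the invariant subspace $E\cap u^\perp$. The form is then not positive definite on $E\cap u^\perp$, contrary to minimality. So $[u,u]\leq0$. Finally, for all $g\in A_{d-1}$,
\[
L(\bar wu\bar g)=[u,wg]=[Uu,U(wg)]=\lambda[u,\bar wg]=\lambda L(wu\bar g).
\]
As $A_{d+1}$ and $A_{d-1}$ are perfectly paired, the nonzero linear form $\ell=\bar w-\lambda w$ annihilates $u$.
\end{proof}

The second lemma accounts for the number $d+1$. It amounts to the inequality $\dim A_d>\dim A_{d-1}$, which appears in \cite[Proposition 2.3 and Remark 2.9]{ZCW26}. As in that remark, we restrict to a line and use duality.

\begin{lemma}\label{lem:count}
If $J_d$ is base point free and $0\neq\ell\in R_1$ annihilates a nonzero element of $A_d$, then $\dim J_d/\ell J_{d-1}\leq d$.
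\end{lemma}

\begin{proof}
The maps $A_{d-1}\to A_d$ and $A_d\to A_{d+1}$ given by multiplication by $\ell$ are transposes of each other. So they have the same rank $r$, and $r<\dim A_d$ by hypothesis. Since $\dim A_{d+1}=\dim A_{d-1}$, the ring $B=A/\ell A$ satisfies
\[
\dim B_d=\dim A_d-r>0,\qquad\dim B_{d+1}=\dim A_{d-1}-r.
\]

Complete $\ell$ to a basis $\ell,m_1,m_2$ of $R_1$, and let $m=\alpha m_1+\beta m_2\neq0$. Then $\ell R_d+mR_d$ is the hyperplane of forms in $R_{d+1}$ that vanish at the point $\ell=m=0$. It does not contain $J_{d+1}\supseteq R_1J_d$, because $J_d$ is base point free. Hence $m:B_d\to B_{d+1}$ is surjective for every $(\alpha,\beta)\neq(0,0)$. If the two spaces had equal dimension, the determinant of this map would be a complex binary form in $\alpha,\beta$ of positive degree with no nontrivial zero, which is impossible. So $\dim B_d>\dim B_{d+1}$, that is, $\dim A_d>\dim A_{d-1}$. Since $\dim R_d-\dim R_{d-1}=d+1$, we conclude that
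\[
\dim J_d/\ell J_{d-1}=\dim J_d-\dim J_{d-1}=(d+1)-(\dim A_d-\dim A_{d-1})\leq d.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, we combine the preceding results to bound $\py(3,2d)$ from above, and then show that the bound is attained.

\subsection{The upper bound}
Suppose that $\im\Phi\neq\Sigma$, and take $h$, $L$, and $J$ from Proposition \ref{prop:optimality}. By part (2) and Lemma \ref{lem:eigenvector}, there are a linear form $\ell\neq0$ and a form $u\in R_d\setminus J_d$ with $\ell u\in J_{d+1}$ and $L(u\bar u)\leq0$. By part (1) and Lemma \ref{lem:count}, the $d+1$ forms $h_j$ are linearly dependent in $J_d/\ell J_{d-1}$. So
\[
c_0h_0+\cdots+c_dh_d=\ell f
\]
for some $f\in J_{d-1}$ and some $c_j\in\bbC$, not all zero. The tuple $a=(c_0u,\ldots,c_du)$ satisfies
\[
a\cdot h=f\,(\ell u)\qquad\text{and}\qquad L(a\cdot\bar a)=\Bigl(\sum_{j=0}^d|c_j|^2\Bigr)L(u\bar u)\leq0.
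\]
Part (3) now gives $c_ju\in J_d$ for all $j$, which contradicts $u\notin J_d$. Hence $\im\Phi=\Sigma$ and $\py(3,2d)\leq d+1$.

\subsection{The lower bound}
We follow Scheiderer \cite[Section 3]{Sch17}, who forces a unique Gram matrix by prescribing $\binom{d+1}{2}$ general real zeros. We use the pairwise intersections of $d+1$ lines instead, a classical arrangement known as a star configuration, for which uniqueness can be checked by hand.

For $0\leq j\leq d$, let $\ell_j=x+jy+j^2z$. Any three of these forms are linearly independent. Let $\Gamma\subseteq\bbP^2(\bbR)$ be the set of points at which two of them vanish, and put
\[
g_j=\prod_{k\neq j}\ell_k,\qquad p=g_0^2+\cdots+g_d^2.
\]
Each $g_j$ vanishes on $\Gamma$. Conversely, suppose that $f\in S_d$ vanishes on $\Gamma$. The line $\ell_j=0$ contains $d$ points of $\Gamma$, so on this line $f$ agrees with a real multiple $c_jg_j$, while all other $g_k$ vanish. Thus $f-\sum c_jg_j$ has degree $d$ and vanishes on $d+1$ lines, so $f=\sum c_jg_j$.

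Next, the products $g_jg_k$ with $j\leq k$ are linearly independent. Indeed, suppose that $\sum_{j\leq k}c_{jk}g_jg_k=0$. Restricting to $\ell_j=0$ gives $c_{jj}=0$. Dividing the remaining relation by $\ell_0\cdots\ell_d$ and evaluating at the point $\ell_j=\ell_k=0$ gives $c_{jk}=0$.

Now let $p=f_1^2+\cdots+f_r^2$ with $f_s\in S_d$. Every $f_s$ vanishes on $\Gamma$, so $f_s=\sum_jC_{sj}g_j$ for a real $r\times(d+1)$ matrix $C$. Comparing the coefficients of the products $g_jg_k$ gives $C^\top C=I_{d+1}$, and therefore $r\geq d+1$. This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
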